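\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\lc}{\operatorname{lc}}

\title{Rank $2$ Modules in Grassmannian Cluster Categories\\ and Points on the Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baur, Bogdanic and Li characterised the indecomposable rank $2$ modules in the Grassmannian cluster category ${\rm CM}(B_{k,n})$ that are determined by their profile. They also showed that a profile with four or more boxes is shared by infinitely many indecomposable modules. We give a short, self-contained proof of both results. A module with $r$-interlacing layers is described by $r$ truncated power series, on which isomorphisms act by fractional linear transformations. Uniqueness comes from moving three points of a projective line to any other three, and infinite families come from the cross-ratio of four points. The argument treats all shapes of boxes at once, and it gives infinite families for every $r\ge 4$, whatever the number of boxes.
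\end{abstract}

\section{Introduction}

The homogeneous coordinate ring of the Grassmannian ${\rm Gr}(k,n)$ is a cluster algebra, by work of Fomin and Zelevinsky \cite{FZ} for $k=2$ and of Scott \cite{Scott} in general. It was categorified by Geiss, Leclerc and Schr\"oer \cite{GLS}, and then by Jensen, King and Su \cite{JKS}, who used the category ${\rm CM}(B_{k,n})$ of Cohen-Macaulay modules over an algebra $B_{k,n}$. This category has one rank $1$ module $L_I$ for each $k$-subset $I$ of $\{1,\dots,n\}$. Its rigid modules of rank $2$ have been studied in \cite{BBGE,BBGEL} and related to webs in \cite{LY}.

Following Baur, Bogdanic and Li \cite{BBL}, we say that a module $M$, rigid or not, has \emph{profile} $I\mid J$ if there is an exact sequence
\[
0\longrightarrow L_J\longrightarrow M\longrightarrow L_I\longrightarrow 0 .
\]
The main results of \cite{BBL} say when an indecomposable module is determined by its profile. Our aim is to prove them in a simpler way.

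To state the results, go around the circle $1,\dots,n$, writing $+$ for each element of $J\setminus I$ and $-$ for each element of $I\setminus J$. The sets $I$ and $J$ are \emph{$r$-interlacing} if the resulting cyclic word has $r$ maximal blocks of each sign. They are \emph{tightly $r$-interlacing} if the word is $(+-)^r$, and \emph{almost tightly $3$-interlacing} if it is
\[
+\,-\,+\,-\,\underbrace{+\cdots+}_{l}\,\underbrace{-\cdots-}_{l}\qquad\text{for some } l\ge 1 .
\]
The rims of $L_I$ and $L_J$ enclose a number $r_1\le r$ of \emph{boxes} (see Section~\ref{sec:prelim}), and one then says that the profile has \emph{poset} $1^{r_1}\mid 2$.

\begin{theorem}\label{thm:unique}
Let $I$ and $J$ be $r$-interlacing, with $r\ge 3$. Then ${\rm CM}(B_{k,n})$ contains an indecomposable module with profile $I\mid J$. This module is unique up to isomorphism if and only if $I$ and $J$ are almost tightly $3$-interlacing, in which case the poset is $1^3\mid 2$.
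\end{theorem}

\begin{theorem}\label{thm:infinite}
Let $I$ and $J$ be $r$-interlacing, with $r\ge 4$. Then ${\rm CM}(B_{k,n})$ contains infinitely many pairwise non-isomorphic indecomposable modules with profile $I\mid J$.
\end{theorem}

These statements contain Theorems 1.2 and 1.3 of \cite{BBL}. The first of those is formulated under the standing condition $r\ge r_1\ge 3$ of \cite[Proposition 1.1]{BBL}, and the second assumes $r\ge r_1\ge 4$. The condition $r_1\ge 3$ goes back to \cite[Remark 3.2]{BBGE}, where the poset comes from a lift of the module to a covering of the quiver. An arbitrary filtration of an indecomposable module need not satisfy it, so we also count the indecomposable modules for $r\le 2$ (Proposition~\ref{prop:two}). Uniqueness is thereby decided for every pair $I,J$.

In \cite{BBL}, the arrows act by triangular matrices, and morphisms are computed from one vertex to the next. Tight $3$-interlacing, three square boxes and tight $4$-interlacing are handled separately, each with its own cases, and the passage to general profiles is sketched. Bogdanic and Boroja used the same method to obtain an indecomposability criterion for tight $r$-interlacing \cite{BoBo1} and a classification for a $5$-interlacing profile in ${\rm CM}(B_{5,10})$ \cite{BoBo2}.

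We choose coordinates in which every arrow acts by a scalar. A morphism is then a single $2\times 2$ matrix, subject to one congruence for each block of plus signs. The closest precedent is the description by subspace configurations, in \cite[Section 6]{JKS} and \cite[Section 3]{BBGE}, of the modules that lift to the covering. There each box gives a line in $\CC^2$. Here each block gives a line in $\CC[[t]]^2$, known modulo a power of $t$, and this accounts for all extensions. Viewing a module over an order as a family of lattices in one vector space is a classical device, and our lattices can be pictured as a closed walk in the Bruhat-Tits tree \cite[Chapter II]{Serre}. The proofs use none of the results just cited.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:construction} we construct all modules with a given profile and find their morphisms. The $3$-interlacing case of Theorem~\ref{thm:unique} is proved in Section~\ref{sec:three}. Section~\ref{sec:four} proves Theorem~\ref{thm:infinite}, and with it the rest of Theorem~\ref{thm:unique}. The last section covers $r\le 2$.

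\section{Preliminaries}\label{sec:prelim}

We use the conventions of \cite{JKS,BBL}. Take the quiver with vertex set $\mathbb Z_n$ and arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$. The algebra $B_{k,n}$ is its completed path algebra modulo the relations $xy=yx$ and $x^k=y^{n-k}$. Its centre is $Z=\CC[[t]]$, where $t=xy$, and we write $K=\CC((t))$. An object $M$ of ${\rm CM}(B_{k,n})$ consists of free $Z$-modules $M_i$ of a common finite rank and $Z$-linear maps $x_i,y_i$ with $xy=yx=t$ and $x^k=y^{n-k}$. In particular $x^n=t^{n-k}$.

The module $L_I$ has $Z$ at every vertex. The arrow $x_i$ acts by the scalar $\xi_i$, which is $1$ for $i\in I$ and $t$ for $i\notin I$, and $y_i$ acts by $t/\xi_i$. We write $\eta_i$ for the corresponding scalars of $L_J$.

\begin{defn}
The \emph{height function} of $I\mid J$ is the function $h\colon\mathbb Z_n\to\mathbb Z$ with minimum $0$ such that $h(i)-h(i-1)$ is $1$ for $i\in J\setminus I$, is $-1$ for $i\in I\setminus J$, and is $0$ otherwise.
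\end{defn}

In the lattice diagrams of \cite{BBL}, $h$ is the vertical distance between the two rims. The \emph{boxes} are the maximal cyclic intervals on which $h>0$. By definition,
\begin{equation}\label{eq:h}
\xi_i\,t^{h(i-1)}=\eta_i\,t^{h(i)},
\end{equation}
so the ideals $t^{h(i)}Z$ form a submodule of $L_I$ isomorphic to $L_J$.

Let $I\ne J$ be $r$-interlacing. We rotate the labels so that $h(0)=0$; any zero of $h$ may be used. The $2r$ blocks of signs give vertices
\[
0=q_0<p_1<q_1<\dots<p_r<q_r=n
\]
such that $h$ is weakly increasing on $[q_{a-1},p_a]$, weakly decreasing on $[p_a,q_a]$, and constant on neither. We call $[q_{a-1},q_a]$ the $a$-th \emph{hill}, and put $l_a=h(p_a)$ and $m_a=h(q_a)$; see Figure~\ref{fig:h}. Then
\begin{equation}\label{eq:lm}
m_0=m_r=0,\qquad l_a>\max\{m_{a-1},m_a\}\ge 0\qquad(1\le a\le r).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
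\draw[dotted] (0,0)--(10,0);
\draw[thick] (0,0)--(1,1)--(2,0)--(4,2)--(5,1)--(6,2)--(8,0)--(9,1)--(10,0);
\foreach \x/\y/\a in {1/1/1,4/2/2,6/2/3,9/1/4}
  {\fill (\x,\y) circle (2pt); \node[above] at (\x,\y) {$p_{\a}$};}
\foreach \x/\y/\a in {0/0/0,2/0/1,5/1/2,8/0/3,10/0/4}
  {\fill (\x,\y) circle (2pt); \node[below] at (\x,\y) {$q_{\a}$};}
\end{tikzpicture}
\caption{The height function for $I=\{2,5,7,8,10\}$ and $J=\{1,3,4,6,9\}$. There are four hills and three boxes, and $(l_1,\dots,l_4)=(1,2,2,1)$.}\label{fig:h}
\end{figure}

If $r=3$ and two of the $l_a$ equal $1$, then all $m_a$ vanish by \eqref{eq:lm}, so there are three boxes. It follows that \emph{$I$ and $J$ are almost tightly $3$-interlacing exactly when $r=3$ and at least two of the $l_a$ equal $1$}.

For $0\ne f\in Z$, let $v(f)$ be the order of $f$ in $t$, and let $\lc(f)\in\CC^*$ be the coefficient of $t^{v(f)}$. Note that $\lc$ is multiplicative.

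\section{Construction of the rank $2$ modules}\label{sec:construction}

Call a tuple $z=(z_1,\dots,z_r)\in Z^r$ \emph{admissible} if $t^{m_a}\mid z_{a+1}-z_a$ for $1\le a<r$. For such a tuple, put $w_a=(z_a,1)\in Z^2$, regarded as a column vector, and define
\[
\MM(z)_i=Zw_a+t^{h(i)}Z^2\qquad\text{for $i$ in the $a$-th hill.}
\]
This $Z$-module has the basis $(t^{h(i)},0),\ w_a$. Admissibility ensures that the two definitions at $q_a$ agree, and $\MM(z)_0=\MM(z)_n=Z^2$. Any two consecutive vertices lie in a common hill, so by \eqref{eq:h} the $\MM(z)_i$ form a submodule $\MM(z)$ of $L_I\oplus L_I$. In particular, $x_i$ and $y_i$ act on $\MM(z)$ by the scalars $\xi_i$ and $t/\xi_i$.

\begin{prop}\label{prop:all}
Up to isomorphism, the modules with profile $I\mid J$ are exactly the modules $\MM(z)$ with $z$ admissible.
\end{prop}

\begin{proof}
The second coordinate maps $\MM(z)$ onto $L_I$. The kernel is $t^{h(i)}Z\times 0$ at the vertex $i$, so it is isomorphic to $L_J$.

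Conversely, let $M$ have profile $I\mid J$. Since $x^n=t^{n-k}=\xi_1\cdots\xi_n$, the maps $\xi_i^{-1}x_i\colon M_{i-1}\otimes_Z K\to M_i\otimes_Z K$ compose to the identity around the circle. We use them to identify all the spaces $M_i\otimes_Z K$. The arrows $x_i$ and $y_i$ then become the scalars $\xi_i$ and $t/\xi_i$.

Let $f_i\in M_i$ be the image of $1\in (L_J)_i$, and let $\pi_i\colon M_i\to (L_I)_i=Z$ be the quotient map, extended $K$-linearly. The relation $x_if_{i-1}=\eta_if_i$ and \eqref{eq:h} give $f_i=t^{h(i)}f_0$. The relation $\pi_ix_i=\xi_i\pi_{i-1}$ gives $\pi_i=\pi_0$. Take coordinates with respect to $f_0$ and an element of $M_0$ that $\pi_0$ sends to $1$. Then each $M_i$ has a basis
\[
(t^{h(i)},0),\quad (c_i,1),\qquad\text{with } c_i\in K \text{ and } c_0=0 .
\]
One of $x_i,y_i$ is the scalar $1$, so one of $M_{i-1},M_i$ contains the other. The larger one contains $(c_i-c_{i-1},0)$, whence
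\[
c_i-c_{i-1}\in t^{\min\{h(i-1),h(i)\}}Z .
\]
Thus all $c_i$ lie in $Z$. Put $z_a=c_{p_a}$. As $h$ is monotone on each side of $p_a$, we have $z_a\equiv c_i \pmod{t^{h(i)}}$ throughout the $a$-th hill. Hence $z$ is admissible and $M=\MM(z)$.
\end{proof}

\subsection{Morphisms}

From now on $z$ and $z'$ are admissible tuples, with associated vectors $w_a$ and $w'_a$.

\begin{prop}\label{prop:hom}
The homomorphisms $\MM(z)\to\MM(z')$ are the matrices $g\in M_2(Z)$, acting at every vertex, for which there are $u_1,\dots,u_r\in Z$ with
\begin{equation}\label{eq:hom}
gw_a\equiv u_aw'_a \pmod{t^{l_a}}\qquad(1\le a\le r).
\end{equation}
Such a homomorphism is an isomorphism if and only if $g\in{\rm GL}_2(Z)$, and then the $u_a$ are units.
\end{prop}

\begin{proof}
On both modules $x_i$ acts by the same non-zero scalar. So the components of a homomorphism all extend to the same $K$-linear map $g$ of $K^2$. Looking at the vertex $0$, we see that $g\in M_2(Z)$, and that $g\in{\rm GL}_2(Z)$ in the case of an isomorphism.

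Any $g\in M_2(Z)$ preserves $t^{h(i)}Z^2$. For $i$ in the $a$-th hill, it therefore maps $\MM(z)_i$ into $\MM(z')_i$ if and only if $gw_a\in Zw'_a+t^{h(i)}Z^2$. The strongest of these conditions occurs at $i=p_a$, and it is \eqref{eq:hom}.

If moreover $g\in{\rm GL}_2(Z)$, then $gw_a\not\equiv 0\pmod t$, so $u_a$ is a unit. Then $g^{-1}w'_a\equiv u_a^{-1}w_a\pmod{t^{l_a}}$, and $g^{-1}$ is a homomorphism too.
\end{proof}

\begin{defn}
Two indices $a,b$ are \emph{separated} by $z$ if $t^{\min\{l_a,l_b\}}\nmid z_a-z_b$.
\end{defn}

\begin{corollary}\label{cor:det}
Let $g\colon\MM(z)\to\MM(z')$ be an isomorphism. If $a,b$ are separated by $z$, then they are separated by $z'$, we have $v(z'_a-z'_b)=v(z_a-z_b)$, and
\[
\lc(z'_a-z'_b)=\frac{\lc(\det g)}{\lc(u_a)\lc(u_b)}\,\lc(z_a-z_b).
\]
\end{corollary}

\begin{proof}
Since $\det(w_a,w_b)=z_a-z_b$, taking determinants in \eqref{eq:hom} gives
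\[
\det(g)\,(z_a-z_b)\equiv u_au_b\,(z'_a-z'_b)\pmod{t^{\min\{l_a,l_b\}}}.
\]
The left side is non-zero modulo this power of $t$, and $\det g$, $u_a$, $u_b$ are units. Now compare lowest terms.
\end{proof}

\subsection{A criterion for indecomposability}

\begin{prop}\label{prop:indec}
The module $\MM(z)$ is indecomposable if and only if at least one of the following holds:
\begin{itemize}
\item[\rm(i)] there are three pairwise separated indices;
\item[\rm(ii)] there are two separated indices $a,b$ with $t\mid z_a-z_b$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\MM(z)$ has an idempotent endomorphism $g\neq 0,1$. Then $Z^2$ has a basis $e,f$ with $ge=e$ and $gf=0$. If $w_a=\alpha e+\beta f$, then \eqref{eq:hom} says that $t^{l_a}$ divides $(1-u_a)\alpha$ and $u_a\beta$. One of $u_a$ and $1-u_a$ is a unit. So $w_a$ is congruent modulo $t^{l_a}$ to a multiple of $e$ or to a multiple of $f$, and the multiplier is a unit because $w_a\not\equiv0\pmod t$. This sorts the indices into two classes. From $z_a-z_b=\det(w_a,w_b)$ we see that indices in the same class are not separated, and that $t\nmid z_a-z_b$ for indices in different classes. Hence (i) and (ii) both fail.

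Conversely, suppose that both fail, and group the indices by the value of $z_a$ modulo $t$. Indices in different groups are separated, so there are at most two groups. Indices in the same group are not separated. In each group choose $a$ with $l_a$ maximal, so that $w_b\equiv w_a\pmod{t^{l_b}}$ for every $b$ in that group. The one or two chosen vectors are linearly independent modulo $t$, so they belong to a basis of $Z^2$. The projection onto one basis vector along the other satisfies \eqref{eq:hom}, with each $u_b\in\{0,1\}$. It is an idempotent endomorphism different from $0$ and $1$.
\end{proof}

One family of tuples will serve for both theorems. For $r\ge3$ and a real number $\lambda>0$, define the admissible tuple $z^\lambda$ by
\[
z^\lambda_1=0,\qquad
z^\lambda_{a+1}-z^\lambda_a=
\begin{cases}
\lambda\,t^{m_2}&\text{if } a=2,\\
t^{m_a}&\text{if } a\ne 2,
\end{cases}
\qquad(1\le a<r).
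\]

\begin{lm}\label{lm:family}
Any two distinct indices are separated by $z^\lambda$. In particular, $\MM(z^\lambda)$ is indecomposable.
\end{lm}

\begin{proof}
Let $a<b$. The coefficients are positive, so nothing cancels when we add up consecutive differences. Thus $v(z^\lambda_b-z^\lambda_a)=\min\{m_a,\dots,m_{b-1}\}$. This is less than $\min\{l_a,l_b\}$, since $m_a<l_a$ and $m_{b-1}<l_b$. Condition (i) of Proposition~\ref{prop:indec} therefore holds.
\end{proof}

This proves the existence statement in Theorem~\ref{thm:unique}.

\section{The case of $3$-interlacing}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:unique} for $r=3$]
Suppose first that $I$ and $J$ are almost tightly $3$-interlacing. Then $\min\{l_a,l_b\}=1$ for all $a\ne b$, so $a,b$ are separated exactly when $z_a-z_b$ is a unit. Let $\MM(z)$ and $\MM(z')$ be indecomposable. By Proposition~\ref{prop:indec}, all three differences $z_a-z_b$ are units. Hence $w_1,w_2$ is a basis of $Z^2$, and by Cramer's rule $w_3=\alpha w_1+\beta w_2$ with units $\alpha,\beta$. In the same way, $w'_1,w'_2$ is a basis and $w'_3=\alpha'w'_1+\beta'w'_2$ with units $\alpha',\beta'$. Define $g\in{\rm GL}_2(Z)$ by
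\[
g(\alpha w_1)=\alpha'w'_1,\qquad g(\beta w_2)=\beta'w'_2 .
\]
Then $gw_3=w'_3$, so $g$ is an isomorphism by Proposition~\ref{prop:hom}. By Proposition~\ref{prop:all}, this proves uniqueness.

Suppose now that $I$ and $J$ are not almost tightly $3$-interlacing, so that at most one $l_a$ equals $1$. If there is such a hill, then $h$ vanishes at both of its ends, and we choose the vertex $0$ so that it is the third hill. We may thus assume that $l_1,l_2\ge 2$. Put $s=\max\{m_1,1\}$, which is less than $\min\{l_1,l_2\}$, and consider the admissible tuple
\[
z=(0,\,t^s,\,t^s).
\]
The indices $1,2$ satisfy condition (ii) of Proposition~\ref{prop:indec}, so $\MM(z)$ is indecomposable. The indices $2,3$ are separated by $z^\lambda$ but not by $z$. By Corollary~\ref{cor:det}, the indecomposable modules $\MM(z^\lambda)$ and $\MM(z)$ are not isomorphic.
\end{proof}

\begin{rem}
Infinite families can occur for $r=3$ as well. Take $(k,n)=(6,12)$, $J=\{1,2,5,6,9,10\}$ and $I$ the complement of $J$, so that $l_1=l_2=l_3=2$ and all $m_a=0$. For $\mu\in\CC\setminus\{0,1\}$ the module $\MM(0,t,\mu t)$ is indecomposable. Consider an isomorphism to $\MM(0,t,\mu't)$. All $w_a$ and $w'_a$ are congruent modulo $t$, so \eqref{eq:hom} gives $\lc(u_2)=\lc(u_3)$. Corollary~\ref{cor:det} for the pairs $1,2$ and $1,3$ then gives $\mu=\mu'$. The finite count for three square boxes in Section 4 of the arXiv version of \cite{BBL}, which would give five modules here, therefore does not hold in general. This has no effect on the statements of the main theorems.
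\end{rem}

\section{The case of $r$-interlacing with $r\ge4$}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
For a tuple $z$ that separates any two distinct indices, consider the lowest coefficient of a cross-ratio,
\[
\rho(z)=\frac{\lc(z_3-z_2)\,\lc(z_4-z_1)}{\lc(z_2-z_1)\,\lc(z_4-z_3)} .
\]
Each of the indices $1,2,3,4$ occurs once in the numerator and once in the denominator. By Corollary~\ref{cor:det}, $\rho(z)$ therefore depends only on the isomorphism class of $\MM(z)$. For the tuples of Lemma~\ref{lm:family},
\[
\rho(z^\lambda)=\lambda\cdot\lc\bigl(t^{m_1}+\lambda t^{m_2}+t^{m_3}\bigr).
\]
The second factor is positive and weakly increasing in $\lambda$, so $\rho(z^\lambda)$ is strictly increasing. Hence the indecomposable modules $\MM(z^\lambda)$, $\lambda>0$, are pairwise non-isomorphic.
\end{proof}

In particular, uniqueness fails whenever $r\ge4$. This completes the proof of Theorem~\ref{thm:unique}.

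\begin{rem}
For tightly $r$-interlacing layers, all $l_a$ equal $1$. Propositions~\ref{prop:all}, \ref{prop:hom} and~\ref{prop:indec} then identify the isomorphism classes of indecomposable modules with the ${\rm PGL}_2(\CC)$-orbits of $r$-tuples in $\mathbb P^1(\CC)$ that have at least three distinct entries. For $r=4$ there is a one-parameter family given by the cross-ratio, and there are six further orbits, one for each pair of entries that may coincide. These are the modules found in \cite[Section 5]{BBL}.
\end{rem}

\section{The remaining case $r\le 2$}\label{sec:two}

\begin{prop}\label{prop:two}
Let $I$ and $J$ be $r$-interlacing. If $r\le 1$, no module with profile $I\mid J$ is indecomposable. If $r=2$, the number of isomorphism classes of indecomposable modules with this profile is
\[
\min\{l_1,l_2\}-\max\{m_1,1\}.
\]
\end{prop}

\begin{proof}
If $I=J$, then $h=0$, and the proof of Proposition~\ref{prop:all} gives $M\cong L_I\oplus L_I$. If $r=1$, both conditions of Proposition~\ref{prop:indec} fail.

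Let $r=2$. A pair $z$ is admissible with $\MM(z)$ indecomposable exactly when $z_1\ne z_2$ and
\[
\max\{m_1,1\}\le v(z_2-z_1)<\min\{l_1,l_2\}.
\]
By Corollary~\ref{cor:det}, $v(z_2-z_1)$ is then an isomorphism invariant. If $z$ and $z'$ give the same value, then $z'_2-z'_1=u(z_2-z_1)$ for a unit $u$. The matrix $\left(\begin{smallmatrix}u&z'_1-uz_1\\0&1\end{smallmatrix}\right)$ sends $w_1,w_2$ to $w'_1,w'_2$, so it is an isomorphism.
\end{proof}

\begin{ex}
For $(k,n)=(3,6)$, $I=\{3,5,6\}$ and $J=\{1,2,4\}$, we have $r=2$, $l_1=l_2=2$ and $m_1=1$. There is exactly one indecomposable module with this profile, although the rims form a single box. So the hypothesis $r\ge3$ cannot be removed from the uniqueness criterion of Theorem~\ref{thm:unique}.
\end{ex}

\end{document}
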